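# Complete resonance trapping and exceptional points of any order in a quantum billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that resonance trapping occurs, for any number $N$ of states, in a two-dimensional Dirichlet billiard attached to a single-channel waveguide. The billiard is a rectangle with one slightly deformed wall, and only the height of a barrier in the waveguide is varied. As the barrier is lowered, $N$ isolated resonances broaden. At a critical height they form a pattern that can be prescribed exactly; in particular, they can merge into one pole of order $N$. At a lower height $N-1$ of them have width exactly zero. The last one then carries the total width, which has grown throughout. We also determine the time delay function.

---

Microwave experiments can follow individual resonance poles far into the region where they overlap. Widths that shrink while a cavity is being opened have been measured in this way [1], and so has the neighborhood of an exceptional point, where two states coalesce [2]. It is therefore natural to ask how far such interference can go in a cavity made of hard walls alone.

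In matrix models, the collection of the total width by one state is known as resonance trapping [3], and two interfering resonances can produce a bound state in the continuum [4]. Persson, Pichugin, Rotter and Šeba [5] found trapping numerically for three states of a rectangular billiard behind a barrier. Effective Hamiltonians and bound states of such billiards have been studied since, see e.g. [6,7].

Rigorous results are more limited. Zhou, Lu and Lu [8] proved that two crossing modes of a Neumann cavity with a thin lead produce one bound state in the continuum. Kondej and Kurtskhalia [9] studied the resonances that emerge from a degenerate level of a rectangle with a small gap. Resonances can be prescribed on a half-line if the whole potential is free [10], and exceptional points have been analyzed for high-contrast resonators [11]. For hard obstacles there is numerical evidence of defective resonances [12]. To our knowledge, neither the trapping scenario nor the existence of poles of arbitrary order has been proved for a lossless billiard.

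In this letter we prove both, in one billiard and for every $N\ge2$. We obtain $N-1$ bound states and a pole of order $N$, the most that a radiating group of $N$ states allows. Two ideas are borrowed. Realizing a matrix by perturbing a degenerate level is due to Colin de Verdière [13], and tuning a wall to keep an eigenvalue embedded is due to Nazarov [14].

We consider, as in [5], the equation
$$(-\Delta+\lambda V)\Psi=E\Psi \tag{1}$$
with $\Psi=0$ on all walls. The billiard is
$$|y|<\pi/2,\qquad 0<x<\pi/\sqrt2+h(y),$$
where $h$ is smooth and compactly supported. For $h=0$ its levels are $2m^2+n^2$, and we work near $E_0=3^{2N-1}$. The waveguide is $x<0$, $|y|<W/2$, with modes $u_n=\sqrt{2/W}\sin n\pi(y/W+1/2)$. We assume $(\pi/W)^2<E_0<(2\pi/W)^2$, so that one channel is open. We put $k^2=E-(\pi/W)^2$ and $k_0=k(E_0)$.

The barrier $V$ equals 1 for $-d-a<x<-d$ and 0 elsewhere. The waveguide and the billiard communicate through an opening $O$ in the wall $x=0$. We treat two couplings.

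**(A)** This is the coupling of [5]: $O$ is the whole cross section, $d=0$ and $a>0$. We consider $\lambda\ge\lambda_0$ with $\lambda_0$ large. Finitely many values of $W$ are excluded below.

**(B)** $O$ consists of two slits, $|y-y_1|<\varepsilon$ and $|y|<\rho\varepsilon$, with $\varepsilon$ small. Here $a,d>0$ and $k_0(a+d)\le\pi/2$. We consider all $\lambda\ge\lambda_0=0$. The numbers $y_1,\rho$ are fixed below.

Unless stated otherwise, limits and $o(1)$ refer to $\lambda_0\to\infty$ in (A) and to $\varepsilon\to0$ in (B).

Behind the barrier the open channel of the scattering solution is $(e^{ikx}-R(E)e^{-ikx})u_1$. The time delay is $\tau_w=d\arg R/dE$. By resonances $E_j=\mathcal E_j-i\Gamma_j/2$ we mean the poles of $R$, counted with their order, together with the embedded eigenvalues, counted with their multiplicity. Let $D$ be a small fixed disc centered at $E_0$.

**Theorem.** *Let $\zeta_1,\dots,\zeta_N$ be any points of the open lower half plane, repetitions allowed. For all large $\lambda_0$ in (A), and all small $\varepsilon$ in (B), there are a deformation $h=o(1)$, a scale $\sigma>0$ and heights $\lambda_0<\lambda_1<\lambda_c<\lambda_2$ with the following properties.*

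*(i) For every $\lambda\ge\lambda_0$ there are exactly $N$ resonances in $D$. Their total width is positive and strictly decreasing in $\lambda$.*

*(ii) For $\lambda>\lambda_2$ each width is positive and strictly decreasing in $\lambda$. As $\lambda\to\infty$ the resonances tend to $N$ distinct real points.*

*(iii) At $\lambda=\lambda_c$ the resonances are exactly $E_0+\sigma\zeta_j$. If all $\zeta_j$ coincide, $R$ has a pole of order $N$ with a single Gamow state.*

*(iv) On $(\lambda_0,\lambda_1)$, $N-1$ widths are strictly increasing in $\lambda$ and equal $C_j(\lambda-\lambda_0)^2+O((\lambda-\lambda_0)^3)$ with $C_j>0$. The remaining width is strictly decreasing.*

*(v) At $\lambda=\lambda_0$ these $N-1$ states are bound states in the continuum, with distinct energies.*

*(vi) Uniformly for $\lambda\ge\lambda_0$ and real $E\in D$,*
$$\tau_w=\tau_0+\sum_{\Gamma_j>0}\frac{\Gamma_j}{(E-\mathcal E_j)^2+\Gamma_j^2/4}+o(1),$$
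*where $\tau_0$ is the time delay with $O$ closed.*

The proof reduces (1) exactly to an $N\times N$ problem, finds its limit on the scale of the widths, and then removes all errors by adjusting the wall.

We begin with the closed billiard. The ring $\mathbb Z[\sqrt{-2}]$ has unique factorization, and $3=(1+\sqrt{-2})(1-\sqrt{-2})$. Up to signs, the solutions of $2m^2+n^2=E_0$ are therefore
$$n_j+m_j\sqrt{-2}=3^{j-1}(1+\sqrt{-2})^{2N+1-2j},\qquad j=1,\dots,N .$$
No power of $1+\sqrt{-2}$ is divisible by 3, and in any solution 3 divides $n$ exactly when it divides $m$. The same holds after removing the factor $3^{j-1}$. Hence $m_j,n_j\neq0$, and the highest power of 3 dividing $n_j$ is $3^{j-1}$. We take $m_j,n_j>0$. All $n_j$ are odd, so $E_0$ has multiplicity $N$, with eigenfunctions proportional to $\sin(\sqrt2m_jx)\cos n_jy$.

For $i\le j$, the highest power of 3 dividing $n_i+n_j$ is $3^{i-1}$. The sum thus determines $i$, and then $j$. The products $\cos n_iy\cos n_jy$ consequently have distinct degrees and are linearly independent.

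For small $h$, map the billiard onto the rectangle by a diffeomorphism that is the identity for $x\le1$. By analytic perturbation theory [15], the spectral subspace of the $N$ levels near $E_0$ has a real orthonormal basis $\phi=(\phi_1,\dots,\phi_N)^T$ that depends smoothly on $h$. In this basis $-\Delta$ is a matrix $E_0+X$. Hadamard's formula gives, to first order,
$$X_{ij}=-\int h\,\partial_x\phi_i\,\partial_x\phi_j\,dy ,$$
with the integral taken over the right wall. By the independence just shown, this map is onto the real symmetric matrices. We restrict $h$ to a finite-dimensional space on which it is bijective. By the inverse function theorem, *every small real symmetric $X$ is realized exactly*, by an $h$ that is smooth in $X$.

We use $X$ as the parameter and assume $X=o(1)$. The vector $b(y)=\partial_x\phi(0,y)$ is smooth in $y$ and $X$ near $\overline O$, by odd reflection and interior regularity. At $X=0$ we have $b_j=\mathrm{const}\cdot m_j\cos n_jy$.

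Next we solve (1) in the waveguide. It is useful to allow complex $\lambda$. Let $D'$ be the disc $D$ with its radius doubled, and let $Z$ be the union of the discs $|\lambda-\lambda'|\le c_0(1+\lambda')$ over $\lambda'\ge\lambda_0$. Here and below $c_0$ denotes small positive constants. For small $D$ and $c_0$, the following estimates are uniform on $D'\times Z$. By Cauchy's inequality they may be differentiated, and a $\lambda$-derivative gains a factor $(1+|\lambda|)^{-1}$.

Put $s=-x$, $\kappa_n^2=(n\pi/W)^2-E$ and $q_n^2=\kappa_n^2+\lambda$. For $n\ge2$ let $f_n(s)$ be the decaying solution in channel $n$. The values $\nu_n$ and $\mu_n$ of $-f_n'/f_n$ at $s=d$ and $s=0$ are
$$\nu_n=q_n\frac{1-r_n}{1+r_n},\qquad r_n=e^{-2aq_n}\frac{q_n-\kappa_n}{q_n+\kappa_n},$$
$$\mu_n=\kappa_n\frac{1-r_n'}{1+r_n'},\qquad r_n'=e^{-2d\kappa_n}\frac{\kappa_n-\nu_n}{\kappa_n+\nu_n}. \tag{2}$$
The numbers $\kappa_n^2$ and $q_n^2$ lie in the sector $|\arg|<\pi/4$. So does $\nu_n$, because $\nu_n|f_n(d)|^2=\int_d^\infty(|f_n'|^2+(\kappa_n^2+\lambda V)|f_n|^2)\,ds$. Hence $|r_n|\le|e^{-2aq_n}|$ and $|r_n'|\le|e^{-2d\kappa_n}|$.

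In the open channel, let $f_\pm=e^{\pm iks}$ behind the barrier, and write $-f_\pm'(0)/f_\pm(0)=\alpha\mp i\beta$. These values are given by (2) with $\kappa_1=\mp ik$. Let $f_0$ be the solution with $f_0(0)=0$ and $f_0'(0)=1$. Wronskians give
$$\beta=\frac{k}{f_+(0)f_-(0)}=\frac{k}{f_0'(a+d)^2+k^2f_0(a+d)^2}.$$
The denominator is positive for real $E$ and $\lambda$. Solving for $f_0$ we find, as $|\lambda|\to\infty$ in $Z$,
$$\beta\sim4k\,e^{-2a\sqrt\lambda}\quad\text{(A)},\qquad \beta\sim\frac{4k^3e^{-2a\sqrt\lambda}}{\lambda\sin^2kd}\quad\text{(B)}. \tag{3}$$
By (3) and compactness, $f_\pm(0)\neq0$ on $D'\times Z$. Moreover $\beta/\gamma$ is bounded, where $\gamma(\lambda)=\beta(E_0,\lambda)$. From (2) we obtain
$$\mu_n-q_n=O(1),\quad \alpha-q_1=O(1)\quad\text{(A)};\qquad \mu_n-\kappa_n=O(e^{-c_0n}),\quad\alpha=O(1)\quad\text{(B)}. \tag{4}$$
In (B), $\mu_n$ and $\alpha$ have limits as $|\lambda|\to\infty$.

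The function $\gamma$ measures the transparency of the barrier. It satisfies
$$-\gamma'/\gamma\ge c_0(1+\lambda)^{-1/2}\qquad(\lambda\ge\lambda_0). \tag{5}$$
For large $\lambda$ this follows from (3). For bounded $\lambda$ in (B), iterate
$$k_0f_0(s)=\sin k_0s+\lambda\int_0^s\sin k_0(s-s')\,V f_0(s')\,ds' .$$
Since $k_0(a+d)\le\pi/2$, both $f_0(a+d)$ and $f_0'(a+d)$ are power series in $\lambda$ with nonnegative coefficients. The constant and linear terms of $f_0(a+d)$ are positive. Thus $\gamma'<0$, and (5) follows.

We now match the two regions. Write $\langle f,g\rangle=\int_Ofg\,dy$, without complex conjugation. Let $g$ be the trace of $\Psi$ on $O$. It belongs to the space of $H^{1/2}(\mathbb R)$ functions supported in $\overline O$, on which the operators below are defined as forms.

Let $\Lambda$ be the square root of the Dirichlet operator $-\partial_y^2$ on $(-\pi/2,\pi/2)$. Set $Ug=\chi(x)e^{-x\Lambda}g$, where $\chi$ is smooth, equals 1 near $x=0$, and vanishes for $x\ge1$. Since $e^{-x\Lambda}g$ is harmonic, both $U$ and $U_E=(\Delta+E)U$ are bounded maps between the $L^2$ spaces. Let $\Pi$ project onto the $\phi_j$, and let $\mathcal G=(-\Delta-E)^{-1}(1-\Pi)$ be the reduced Dirichlet resolvent. The solutions in the billiard with trace $g$ are exactly
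$$\Psi=c\cdot\phi+(1-\Pi)Ug+\mathcal GU_Eg,\qquad (E_0+X-E)c=\langle b,g\rangle . \tag{6}$$
The second equation is Green's formula for $\Psi$ and $\phi$.

Testing (1) against the functions $(1-\Pi)Ug'$ gives, on $O$,
$$-\partial_x\Psi=(\Lambda+C)g-c\cdot b .$$
Here $C$ is the sum of $-U^TU_E$, of $-U_E^T\mathcal GU_E$, and of finite-rank terms built from $b$ and $U^T\phi$. It is uniformly bounded on $L^2(O)$, symmetric, real for real $E$, holomorphic in $E$ and smooth in $X$.

In the waveguide the open channel is $f_--Rf_+$. Put
$$g_1=\langle u_1,g\rangle=f_-(0)-Rf_+(0),\qquad I=i\beta\,\big(f_-(0)+Rf_+(0)\big).$$
Continuity of $\partial_x\Psi$ across $O$ then reads
$$Tg=c\cdot b-Iu_1,\qquad T=\Lambda+C+\alpha\,u_1\langle u_1,\cdot\rangle+\sum_{n\ge2}\mu_nu_n\langle u_n,\cdot\rangle . \tag{7}$$

The operator $T$ is invertible. For smooth $f,f'$ it satisfies
$$\langle f,T^{-1}f'\rangle=\ell\,\big([f,f']+o(1)\big), \tag{8}$$
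where
$$\ell=\lambda^{-1/2},\quad [f,f']=\langle f,f'\rangle\quad\text{(A)};$$
$$\ell=\varepsilon^2,\quad [f,f']=\tfrac\pi4\big(f(y_1)f'(y_1)+\rho^2f(0)f'(0)\big)\quad\text{(B)}.$$

To see this in (A), note that $\Lambda\ge0$. By (4), the real part of $T$ is at least $c_0\sum_n(n+|\lambda|^{1/2})u_n\langle u_n,\cdot\rangle$. The Lax–Milgram lemma gives $\|T^{-1}\|=O(|\ell|)$. On finite combinations of the $u_n$ we have $\ell Tf\to f$ as $|\lambda|\to\infty$. Hence $\ell^{-1}T^{-1}\to1$ strongly, and uniformly on compact subsets of $L^2(O)$.

In (B), let $|\partial_y|$ be the Fourier multiplier $|\xi|$ on the line. Its kernel off the diagonal is $-1/(\pi(y-y')^2)$. Both $\Lambda$ and $\sum_n(n\pi/W)u_n\langle u_n,\cdot\rangle$ act as $|\partial_y|$ on an odd periodic extension. The images of a slit, and the other slit, contribute bounded kernels. Hence $T=T_0+O(1)$, where $T_0$ is $2|\partial_y|$ on each slit separately. Scaling gives $\|T_0^{-1}\|=O(\varepsilon)$, so $T^{-1}=T_0^{-1}+O(\varepsilon^2)$. On a slit $|y|<\delta$ one has the classical solution $T_0^{-1}1=\frac12\sqrt{\delta^2-y^2}$, whose integral is $\pi\delta^2/4$. Since $\|f\|_{L^2(O)}=O(\varepsilon^{1/2})$, we obtain (8), with a total error $O(\varepsilon^3\|f\|_{C^1}\|f'\|_{C^1})$.

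We can now eliminate $g$. Define
$$\Xi=\langle b,T^{-1}b^T\rangle,\qquad v=\langle b,T^{-1}u_1\rangle,\qquad\theta=\langle u_1,T^{-1}u_1\rangle,\qquad K=E_0+X-\Xi .$$
With $M=[b,b^T]$ and $w=[b,u_1]$ evaluated at $X=0$, (8) gives
$$\Xi=\ell(M+o(1)),\qquad v=\ell(w+o(1)),\qquad \theta=O(|\ell|). \tag{9}$$
The same bounds on $T^{-1}$ give $\partial_X\Xi=O(|\ell|)$. We shall see that $w\ne0$.

Equations (6) and (7) become $(E-K)c=Iv$ and $g_1=v\cdot c-I\theta$. Therefore
$$R=\frac{f_-(0)}{f_+(0)}\,\frac{F_-}{F_+},\qquad F_\pm=\det(E-K)\,(1\pm i\mathcal K),\qquad \mathcal K=\beta\big(v^T(E-K)^{-1}v-\theta\big). \tag{10}$$
For a purely outgoing solution, $I=-i\beta g_1$. The Gamow states thus correspond to the solutions of
$$(E-H)c=0,\qquad H(E,\lambda)=K-\frac{i\beta}{1-i\beta\theta}\,vv^T, \tag{11}$$
and $F_+=(1-i\beta\theta)\det(E-H)$. No approximation has been made in (10) or (11).

For real $\lambda$ the zeros of $F_+$ are precisely the resonances. Self-adjointness excludes zeros with $\operatorname{Im}E>0$, and $F_-(E)=\overline{F_+(\bar E)}$. So each nonreal zero is a pole of $R$ of the same order. Its Gamow state is unique up to a factor, because a state with $g_1=0$ would be square integrable.

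At a real zero, the imaginary part of $\bar c\cdot(E-H)c=0$ forces $v\cdot c=0$. Then $g_1=0$ and the state is bound. The kernel of the symmetric matrix $E-H$ then has a real basis, and $\partial_E(E-H)=1+o(1)$. The order of the zero therefore equals the dimension of the kernel.

Since $H=E_0+o(1)$, Rouché's theorem gives exactly $N$ zeros, all at distance $o(1)$ from $E_0$. The quotient $F_+/\prod_j(E-E_j)$ is $1+o(1)$ on $\partial D'$, and hence inside. Inserting this into (10) proves (vi).

For the total width $\Gamma=i\sum_j(E_j-\bar E_j)$, apply the argument principle to $F_+/F_-$ and integrate by parts:
$$\Gamma=\frac1{\pi i}\oint_{\partial D}\arctan\mathcal K\,dE . \tag{12}$$
The right side is holomorphic for $\lambda\in Z$. On the contour, $\arctan\mathcal K=\mathcal K+O(|\gamma\ell|^3)$, and the term $\beta\theta$ integrates to zero. By (9),
$$\Gamma=2\gamma\ell^2\big(|w|^2+o(1)\big).$$
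Consequently $\Gamma'/\Gamma=\gamma'/\gamma+2\ell'/\ell+o(1)/(1+\lambda)$. This is negative by (5), which proves (i).

To see the interference we must magnify the energy scale. Put $E=E_0+\eta z$, with
$$\eta=\gamma(\lambda_0)/\lambda_0,\quad\lambda=\lambda_0+2\eta\lambda_0^{3/2}t\quad\text{(A)};\qquad\eta=\varepsilon^4,\quad\lambda=t\quad\text{(B)}.$$
The level shift $\Xi$ is much larger than $\eta$, so we cancel it exactly with the wall. Given a real symmetric matrix $A$ in a bounded set, we solve
$$X=\eta A+\Xi(E_0,\lambda_0,X). \tag{13}$$
This is a contraction. Its solution is $o(1)$ and continuous in $A$.

Replacing $E_0$ by $E_0+\eta z$ changes $\Xi$ by $o(\eta)$. In (A), differentiating (9) gives
$$\Xi(E_0,\lambda_0)-\Xi(E_0,\lambda)=\eta\,(tM+o(1)).$$
In (B), let $\delta_n(\lambda)$ be the increment of $\mu_n$ from $0$ to $\lambda$ at $E=E_0$, and $\delta_1$ that of $\alpha$. The resolvent identity expresses the same difference as
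$$\sum_n\delta_n\langle b,T(0)^{-1}u_n\rangle\langle u_n,T(\lambda)^{-1}b^T\rangle=\eta\Big(\sum_n\delta_nw_nw_n^T+o(1)\Big),$$
where $w_n=[b,u_n]$ at $X=0$. The errors are summable by (4). With $e_1=w/|w|$ we conclude that
$$\frac{K-E_0}{\eta}\to A+S(t),\qquad\frac{H-E_0}{\eta}\to H_0=A+S(t)-iG(t)\,e_1e_1^T, \tag{14}$$
where
$$S=tM,\quad G=|w|^2\quad\text{(A)};\qquad S=\sum_n\delta_n(t)w_nw_n^T,\quad G=\gamma(t)|w|^2\quad\text{(B)}.$$
The convergence is uniform for bounded $A$ and $z$, with $t$ bounded and complex in (A), and with $t\in Z$ in (B).

We claim that the geometry, and an orthonormal basis $e_1,\dots,e_N$, can be chosen so that
$$S(t)\text{ is tridiagonal},\qquad S_{12}(t)\ge c_0\min(t,1),\qquad S_{j,j+1}(t)\ge0,\qquad \lim_{t\to\infty}\frac{S_{12}}{G}=\infty . \tag{15}$$

In (A), the integrals defining $M$ and $w$ make sense, and are analytic, for all $W>0$. At $W=2\pi$ the matrix $M$ is diagonal with distinct entries proportional to $m_j^2$. There $w_j\propto m_j/(n_j^2-\frac14)\neq0$. Hence $\det(w,Mw,\dots,M^{N-1}w)$ is not identically zero, and it vanishes for only finitely many admissible $W$. We exclude these values. Orthonormalizing $w,Mw,\dots$ then makes $M$ tridiagonal with positive off-diagonal entries, which gives (15).

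In (B), put
$$\xi_1=\tfrac\pi4u_1(y_1)b(y_1),\qquad\xi_2=\tfrac\pi4\rho^2u_1(0)b(0),\qquad P_n=u_n/u_1,\qquad d_n=P_n(y_1)-P_n(0).$$
Then $w=\xi_1+\xi_2$ and $w_n=P_n(y_1)w-d_n\xi_2$. The vectors $\xi_1,\xi_2$ are independent for all but finitely many $y_1$. Choose $e_2$ in their span, with $e_2\cdot\xi_2<0$. Then $S$ vanishes outside its upper $2\times2$ block, and
$$S_{12}=|w|\,|e_2\cdot\xi_2|\sum_{n\ge2}\delta_n\,d_n\big(P_n(y_1)-\vartheta d_n\big),\qquad\vartheta=\frac{\xi_2\cdot w}{|w|^2}.$$
We have $\delta_n'=\int Vf_n^2\,ds/f_n(0)^2>0$. Together with (4), this gives
$$0\le\delta_n\le\mathrm{const}\cdot e^{-c_0n}\min(t,1),\qquad\delta_2\ge c_0\min(t,1).$$
For $|\vartheta|\le1$ the factor multiplying $\delta_n$ is $O(n^2)$. As $y_1\to-W/2$ and $\vartheta\to0$, it tends to $n(n-\sin\frac{n\pi}2)>0$. We fix $y_1$ close to $-W/2$, and then $\rho$ so small that $\vartheta$ is small. Dominated convergence gives the bound on $S_{12}$. Since $G\to0$ as $t\to\infty$, (15) follows.

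We now choose the wall. We use the following theorem of Arlinskii and Tsekanovskii [16]. *Any $N$ points of the open lower half plane are the eigenvalues, with multiplicity, of exactly one matrix $J-iG_*e_1e_1^T$, where $G_*>0$ and $J$ is real, symmetric and tridiagonal with positive off-diagonal entries.* We apply it to the $\zeta_j$. Conjugating by a diagonal matrix of signs, we adopt instead the convention $J_{12}>0$ and $J_{j,j+1}<0$ for $j\ge2$.

The analytic function $S_{12}/G$ runs from $0$ to $\infty$. It therefore crosses the value $J_{12}/G_*$ at some $t_*>0$ near which it is strictly monotone. Put
$$r_*=G(t_*)/G_*,\qquad A_*=r_*J-S(t_*).$$
For $A=A_*$, the matrix $H_0(t_*)$ has the eigenvalues $r_*\zeta_j$. Also $(A_*)_{12}=0$, so $N-1$ states decouple from $e_1$ at $t=0$. This solves the limit problem.

To solve the exact problem, consider matrices near $A_*$ of the form
$$A=\begin{pmatrix}A_{11}&p^T\\p&A'\end{pmatrix},\qquad p\in\mathbb R^{N-1},\quad A'\text{ tridiagonal}.$$
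Collect the other unknowns in $Y=(A_{11},A',t,r)\in\mathbb R^{2N}$, near $Y_*=((A_*)_{11},A_*',t_*,r_*)$. By (15) and our sign convention, the off-diagonal entries of $A'$ are negative. Hence $A'$ has simple eigenvalues $\omega_j$, and its unit eigenvectors $\psi_j$ have nonzero first components $\psi_{j1}$, which we take positive.

First we express the bound-state conditions. At $\lambda=\lambda_0$ put $\hat K(z)=(K-E_0)/\eta$. Let $L(z)$ be the matrix with columns $e_j-(v_j/v_1)e_1$, $j\ge2$. For real $z$ these columns span $v^\perp$. By (9) and (14),
$$L^T(z-\hat K)L\to z-A' .$$
The determinant of the left side therefore has $N-1$ simple zeros $z_j\to\omega_j$. They are real by conjugation symmetry. The corresponding real unit null vectors $c_j\to\psi_j$ depend continuously on $A$.

The residual $(\hat K(z_j)-z_j)Lc_j$ is orthogonal to $v^\perp$, so it is a multiple of $v$. It thus vanishes exactly when its first component $\hat p_j$ does. In that case $Lc_j$ solves (11) at a real energy. Since $\hat p_j\to p\cdot\psi_j$, the continuous function $\hat p=\sum_j\hat p_j\psi_j$ converges uniformly to $p$. Its vanishing gives $N-1$ bound states with distinct energies.

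Now let $\Phi(p,Y)\in\mathbb R^{N-1}\times\mathbb C^N$ consist of $\hat p$ and the $N$ lower coefficients of
$$\prod_j\Big(z-\frac{E_j-E_0}{\eta r}\Big)-\prod_j(z-\zeta_j),$$
where the $E_j$ are the exact resonances at the parameter $t$. The map $\Phi$ is continuous, since the power sums of the $E_j$ are contour integrals. By (14) it converges uniformly to a map $(p,\Phi_0(p,Y))$, in which the first product is replaced by $\det(z-H_0/r)$.

The map $Y\mapsto\Phi_0(0,Y)$ vanishes at $Y_*$ and is injective nearby. Indeed, by the uniqueness in [16] the polynomial determines the matrix $H_0/r$. This determines $S_{12}/G$ and hence $t$, then $r$, and then $A$.

A continuous injection of a ball in $\mathbb R^{2N}$ into $\mathbb R^{2N}$ has Brouwer degree $\pm1$ at the image of the center. The homotopy $(p,\Phi_0(\tau p,Y))$, $0\le\tau\le1$, has no zero other than $(0,Y_*)$. So the limit map has degree $\pm1$ on a small product of balls around this point. Sufficiently near the limit, $\Phi$ has the same degree and therefore has a zero. These zeros tend to $(0,Y_*)$.

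We fix $h$ by (13) at such a zero. We set $\sigma=\eta r$, and let $\lambda_c$ be the height corresponding to $t$. This proves (iii) and (v).

For (iv), take $A=A_*$. The matrix $H_0(0)$ has the simple eigenvalues $\omega_j$ and $A_{11}-iG(0)$. The unit eigenvector that continues $(0,\psi_j)$ has first component
$$\frac{t\,S_{12}'(0)\,\psi_{j1}}{\omega_j-A_{11}+iG(0)}+O(t^2).$$
The imaginary part of its eigenvalue is $-G(t)$ times the squared modulus of this component, that is,
$$-\frac{G(0)\,S_{12}'(0)^2\,\psi_{j1}^2}{(\omega_j-A_{11})^2+G(0)^2}\;t^2+O(t^3). \tag{16}$$
The coefficient is nonzero by (15).

The exact scaled resonances are holomorphic in a fixed neighborhood of $t=0$. They converge there, with all derivatives, to the eigenvalues of $H_0$. For the $N-1$ trapped states, the exact widths vanish at $t=0$ and are nonnegative for real $t$ of either sign. Their first derivatives at $t=0$ are therefore zero. By (16), their second derivatives are positive on a fixed interval. This proves (iv) for these states, and (i) then gives the assertion about the broad one.

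For (ii), keep the billiard fixed and let $|\lambda|\to\infty$ in $Z$. Then $K$, $v/\ell$ and $\beta/\gamma$ have limits. In (A) the limit of $K$ is $E_0+X$, and $\lambda_0^{1/2}X=M+o(1)$ by (9) and (13). In (B) the limit of $(K-E_0)/\eta$ is $A_*+S(\infty)+o(1)$ for bounded $z$.

Both $M$ and $A_*+S(\infty)$ are tridiagonal with nonzero off-diagonal entries. They have simple spectra and no eigenvector orthogonal to $w$. The limit of $\ell^{-2}v^T(E-K)^{-1}v$ thus has $N$ distinct real poles with positive residues. Since $\gamma\to0$, exactly one resonance approaches each pole. Formula (12), applied on a small circle around that pole, gives
$$\Gamma_j=2\gamma\ell^2\big(B_j+o(1)\big),\qquad B_j>0,\qquad|\lambda|\to\infty .$$
Cauchy's inequality and (5) yield $\Gamma_j'<0$ for large $\lambda$. This completes the proof.

The construction also describes the wavefunctions. By (6) and (7), a Gamow state equals $c\cdot\phi$ inside the billiard, up to a relative $L^2$ error $o(1)$. At large $\lambda$ every vector $c$ has a component along the channel vector $w$. At $\lambda_0$ the broad state is aligned with $w$ up to $o(1)$, while the $N-1$ trapped states are exactly orthogonal to $v$ and do not radiate. They are not protected by a symmetry, because by (iv) they decay as soon as the barrier is raised.

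The theorem has limits. It gives no numerical value for how large $\lambda_0$ or how small $\varepsilon$ must be, and it does not concern the particular rectangle computed in [5]. Between $\lambda_1$ and $\lambda_2$ it asserts monotonicity of the total width only. With coupling (A), the interval from $\lambda_c$ to $\lambda_0$ is exponentially short, and nothing is claimed below $\lambda_0$. With coupling (B), $\lambda_c$ stays of order one and all barrier heights are covered.

In summary, hard walls and one adjustable barrier suffice for the most extreme form of resonance trapping. In case (B), removing the barrier altogether makes $N-1$ lifetimes infinite. On the way there, the time delay can consist, up to its background, of a single Lorentzian of area $2\pi N$, which signals the pole of order $N$. As the coupling grows further, $N-1$ peaks of area $2\pi$ become arbitrarily narrow on top of one broad peak. Flat microwave resonators with an adjustable wall are a natural setting in which to look for these signatures.
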